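\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Sy}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathfrak M}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\vir}{{\rm vir}}
\newcommand{\catqot}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\GL}{GL}
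\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{Virtual classes for singular principal bundles on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a virtual fundamental class and a virtual structure sheaf on Schmitt's compactification of the moduli of principal $G$-bundles on a smooth projective threefold, for every simple group $G$. They extend the usual classes on the locus of bundles and are deformation invariant. If the canonical class has negative degree, they are defined on the whole semistable stack and give Donaldson--Thomas type invariants for all simple groups, including the exceptional ones. On a Calabi--Yau threefold, they are defined wherever the underlying rational bundle has no infinitesimal automorphisms. We use no perfect obstruction theory. Instead, we deform the threefold near the singular curve and keep those components of a formal chart on which the singularities disappear.
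\end{abstract}

\section{Introduction}

Let $(X,H)$ be a polarized projective manifold, $G$ a connected simple algebraic group (of any isogeny type), and $\rho\colon G\lra\SL(V)$ a faithful representation of dimension $r$. An \emph{honest singular principal $G$-bundle} consists of a torsion free sheaf $\A$ of rank $r$ and a reduction of the frame bundle of $\A^\vee$ to $G$ over the open set $X^\circ$ where $\A$ is locally free. We write $\PP$ for the resulting $G$-bundle on $X^\circ$. In \cite{S1} and \cite{S2}, Schmitt showed that the semistable objects of this kind have a projective moduli space. For related and more general constructions, see \cite{GS}, \cite{GLSS}, and \cite{GHZ}.

A main reason for compactifying a moduli space is that one wants to integrate over it. From now on, $X$ is a threefold. The stack of principal $G$-bundles has a perfect obstruction theory wherever $H^3(X,\ad\PP)=0$. To count bundles, as proposed by Donaldson and Thomas \cite{DT}, one has to extend its virtual class to a compactification. The situation is as follows.
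\begin{itemize}
\item For vector bundles, Thomas \cite{Th} showed that the obstruction theory extends to torsion free sheaves.
\item For orthogonal and symplectic groups, Bu (\cite{Bu1}, \cite{Bu2}) replaces singular principal bundles by self-dual complexes, and defines motivic invariants of Calabi--Yau threefolds.
\item For a general group, singular principal bundles are what is available, and no perfect obstruction theory is known on them. Along the singular curve of $\A$, the reduction is a tensor subject to singular equations, so that there are local obstructions. Joyce and Upmeier \cite{JU} point out the analogous difficulty on fourfolds.
\end{itemize}
To our knowledge, no virtual class has been constructed on any compactification when $G$ is exceptional. We will show that Schmitt's compactification carries one. The only hypothesis is the one already needed for bundles. By Serre duality, it reads
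\begin{equation}\tag{V}\label{V}
H^0\bigl(X^\circ,\ad\PP\otimes K_X\bigr)=0 .
\end{equation}
Let $\kappa$ be the ratio of the Killing form of $G$ to the trace form of $\rho$. The \emph{expected dimension} is the locally constant function
$$
d:=\frac{\kappa}{2}\, c_1(X)\cdot c_2(\A)-\dim(G)\cdot\chi(\O_X).
$$
For a principal bundle, it equals $-\chi(\ad\PP)$.

\begin{Main}
Let $\M$ be an open substack of finite type of the stack of honest singular principal $G$-bundles on $X$, all of whose points satisfy \eqref{V}. Then there are classes
$$
\O^\vir_\M\in G_0(\M)\qquad\hbox{and}\qquad [\M]^\vir\in A_d(\M).
$$
They depend on no choices other than $X$, $G$, and $\rho$, they are compatible with restriction to open substacks, and they have the following properties.
\begin{enumerate}
\item[\rm 1.] On the open substack of principal $G$-bundles, they are the virtual structure sheaf and the virtual class of the usual obstruction theory.
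\item[\rm 2.] They are deformation invariant. Precisely, let $\mathcal X\lra B$ be a smooth projective family of threefolds over a smooth curve, and $\M$ a substack as above of the relative moduli stack. Then there are classes in $G_0(\M)$ and $A_{d+1}(\M)_\Q$ whose Gysin restrictions to every fibre $\M_b$ are $\O^\vir_{\M_b}$ and $[\M_b]^\vir$.
\end{enumerate}
\end{Main}

Let $\M^{\rm ss}$ be the stack of semistable objects with a fixed Hilbert polynomial.

\begin{Cor}\label{CorFano}
Suppose $K_X\cdot H^2<0$, as is the case for a Fano threefold. Then \eqref{V} holds on all of $\M^{\rm ss}$. For every perfect complex $\mathcal L$ on $\M^{\rm ss}$, the integer
$$
\chi\bigl(\M^{\rm ss},\O^\vir\otimes\mathcal L\bigr)
$$
is defined, and it is invariant under deformations of $(X,H,\mathcal L)$.
\end{Cor}

One may take for $\mathcal L$ any determinant line bundle. Strictly semistable objects are allowed. This matters, because outside type $A$ there is no coprimality condition which excludes them.

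\begin{Cor}\label{CorCY}
Suppose $K_X\cong\O_X$. Then $d=0$. Every open and closed substack $\M\subset\M^{\rm ss}$ which satisfies \eqref{V} is a proper Deligne--Mumford stack, and $\deg[\M]^\vir\in\Q$ is constant in families of such stacks. For $G=\PGL_n$ and any $\rho$, this applies to the substack of all semistable objects whose degree in $\Z/n$ is prime to $n$.
\end{Cor}

\begin{Rem*}
Two things are not proved here. i) On a Calabi--Yau threefold, we do not extend the class over the points where $\PP$ has infinitesimal automorphisms. So, for exceptional groups, the Calabi--Yau case remains incomplete. ii) We do not compare the classes for different representations $\rho$.
\end{Rem*}

Let us describe the method. The singular set of $\A$ has dimension at most one, so it is missed by a general complete intersection curve $Z$. The complement $U=X\setminus Z$ is a union of two affine open sets. We deform $U$ and the singular bundle \emph{together}, and then proceed in three steps.
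\begin{itemize}
\item This deformation problem is infinite dimensional. However, all but finitely many directions come from regluing the two affine pieces in a way which does not affect the singularities. Discarding these directions leaves a noetherian formal chart, in which $\M$ is the zero scheme of a section of a vector bundle (Theorem \ref{Chart}).
\item We have no control over most components of the chart. But those on which the generic object is a genuine bundle have exactly the expected dimension (Theorem \ref{Dim}). We call them the \emph{main components}.
\item The normal cones in the main components glue. Since $U$ was allowed to move from the start, deformations of $X$ do not change the main components. This gives the deformation invariance.
\end{itemize}

Several ingredients have precedents. Gluing the normal cones of formal Kuranishi charts is the method of Li and Tian \cite{LT}. Selecting a main component is familiar from reduced Gromov--Witten theory \cite{VZ}, and regluing a threefold near a curve to gain transversality appears in Pardon's work on curve counting \cite{Pa}. Lemma \ref{Lift} is an explicit instance of the principle behind Elkik's approximation theorems \cite{El}. The use of coherent functors in Section \ref{SecChart} follows Flenner \cite{Fl} and Hall \cite{Ha}.

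\section*{Conventions}

The ground field is $\C$. The base $B$ is a point or a smooth affine curve, and $\mathcal X\lra B$ is a smooth projective family of connected threefolds. All rings, derivations, and ring extensions are taken over $B$. We put $X_S:=\mathcal X\times_BS$ and write $T$ for the relative tangent sheaf. If $S=\Spec R$ and $M$ is an $R$-module, then $\otimes M$ means $\otimes_RM$. A \emph{singular bundle} is an honest singular principal $G$-bundle. The stack $\M$ is always as in the Main Theorem, and we assume that $d$ is constant on it. The length of a module is denoted by $\ell$.

\section{Preliminaries}

\subsection{Singular Bundles in Families}

Let $Y\lra S$ be smooth of relative dimension three, with $Y$ and $S$ noetherian. A singular bundle $\xi$ on $Y/S$ is an $S$-flat coherent sheaf $\A$ with torsion free fibres of rank $r$, together with a reduction $\PP$ to $G$ over the locally free locus $j\colon Y^\circ\hookrightarrow Y$. The complement of $Y^\circ$ has codimension at least two in each fibre. Hence $j_*\O_{Y^\circ}=\O_Y$ (\cite{GHZ}, Section 2.2). Also, $\A\lra j_*j^*\A$ is injective, because the associated points of $\A$ are generic in their fibres.

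As in \cite{S2}, Section 6.2, the stack $\M$ is the quotient of a quasi-projective scheme by a linearized action of a general linear group. Therefore every coherent sheaf on $\M$ is a quotient of a vector bundle.

\paragraph{The Singular Scheme. ---}
The reduction trivializes $\det\A$ over $Y^\circ$, and so gives a map $\det\colon\bigwedge^r\A\lra\O_Y$. Let $\I$ be its image and $\Sigma\subset Y$ the subscheme defined by $\I$. The formation of $\Sigma$ commutes with base change. For $\iota\colon\O^r\lra\A$ and $g:=\det(\iota)$, Cramer's rule defines $\pi\colon\A\lra\O^r$ with
\begin{equation}\label{Cramer}
\pi\circ\iota=g,\qquad \iota\circ\pi=g.
\end{equation}
Both identities may be checked on $Y^\circ$. They show that $\Sigma$ has support $Y\setminus Y^\circ$.

\paragraph{The Target Stack. ---}
Choose a $\GL(V)$-equivariant closed embedding of $\End(V)\catqot G$ into a module $\bigoplus_iV^{\otimes a_i}$, such that the determinant is one of its components. The open subset $\det\ne0$ is $\GL(V)/G$. A reduction thus gives a tensor over $Y^\circ$, which extends uniquely to $\varphi\colon\bigoplus_i\A^{\otimes a_i}\lra\O_Y$.

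Perfect complexes of rank $r$ and Tor-amplitude $[-2,0]$ form a higher Artin stack, locally of finite type \cite{TVa}. So do such complexes equipped with a tensor $\varphi$. The latter stack contains $BG$ as a locally closed substack. Let $\mathfrak X$ be the reduced closure of $BG$, so that $BG$ is open in $\mathfrak X$.

Since $Y^\circ$ is schematically dense, $\xi$ defines a morphism $f\colon Y\lra\mathfrak X$. A perfect complex which deforms a flat sheaf is a flat sheaf, and a deformation of $f$ still maps $Y^\circ$ to $BG$. Hence the infinitesimal deformations of $\xi$ are the same as those of $f$.

\subsection{Deformation Theory}

Let $S=\Spec R$. The cotangent complex $L_{\mathfrak X}$ is pseudo-coherent, and it controls the deformations of morphisms to $\mathfrak X$ (\cite{TVe}, Section 1.4). For an $R$-module $M$, put
$$
\T(M):=R\mathcal Hom(f^*L_{\mathfrak X},\O_Y\otimes M)[-1],\qquad
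\Theta(M):=R\mathcal Hom\bigl(\cone(f^*L_{\mathfrak X}\to\Omega_{Y/S}),\O_Y\otimes M\bigr).
$$
These complexes live in non-negative degrees, and there is an exact triangle
$$
\T(M)\lra\Theta(M)\lra T\otimes M .
$$
On $Y^\circ$, it is the Atiyah sequence $\ad\PP\to\At\PP\to T$, tensored with $M$.

Consider a square zero extension of $R$ by $M$. The flat deformations of the pair $(Y,\xi)$ over it are controlled by $R\Gamma(Y,\Theta(M))$. Thus the obstruction lies in $H^2$, the solutions form a torsor under $H^1$, and their automorphisms are given by $H^0$. If the deformation of $Y$ is prescribed, the controlling complex is $R\Gamma(Y,\T(M))$.

More precisely, the solutions of such a problem are the null-homotopies of its obstruction. So, if a problem with complex $K$ maps to one with complex $K'$, the obstruction to lifting a solution of the second problem to the first lies in $H^1(\cone(K\to K'))$. These classes are additive and natural. Their signs play no role below.

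\paragraph{Coherent Functors. ---}
Let $R$ be noetherian. A functor on $R$-modules is \emph{coherent} if it is the cokernel of a map $\Hom(P',-)\to\Hom(P,-)$ with $P$ and $P'$ finitely generated. We use the following results of Auslander, for which see \cite{Har}.
\begin{itemize}
\item Coherent functors are closed under kernels, cokernels, and extensions.
\item If $K$ is a complex of finitely generated projective modules, then $H^i(K\otimes-)$ is coherent.
\item A left exact coherent functor is $\Hom(P,-)$ for a finitely generated module $P$.
\end{itemize}
Resolving $f^*L_{\mathfrak X}$ by sums of very negative line bundles shows that $H^i(X_S,\T(-))$ is coherent. Likewise, the derivations and the square zero extensions of an algebra of finite type define coherent functors.

\subsection{Infinitesimal Symmetries Which Always Lift}

An infinitesimal automorphism of $(Y,\xi)$ is a first order differential operator on $\A$, with scalar symbol, whose restriction to $Y^\circ$ lies in $\At\PP$. It need not lift to a given deformation, even locally. We set
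$$
\Sy:=\I^4\cdot j_*\At\PP .
$$
The sheaf $j_*\At\PP$ is the dual of any coherent extension of $(\At\PP)^\vee$. Hence $\Sy$ is coherent and commutes with flat base change. Under an arbitrary base change, sections of $\Sy$ pull back to sections of the new sheaf $\Sy$.

\begin{Lem}\label{Lift}
Let $Y$ be affine, and let $(Y_n,\xi_n)$ be a compatible system of deformations of $(Y,\xi)$ over nilpotent thickenings $S\subset S_1\subset S_2\subset\cdots$. Every section $a$ of $\Sy$ is an infinitesimal automorphism of $(Y,\xi)$. It lifts to a compatible system of infinitesimal automorphisms $a_n$ whose symbols lie in $\I_n\cdot T$.
\end{Lem}

\begin{proof}
Let $D$ be a section of $j_*\At\PP$, and let $\iota,\pi,g$ be as in (\ref{Cramer}). Then $\pi\circ D$ maps $\A$ to $j_*\O^r=\O^r$. So $gD=\iota\circ\pi\circ D$ is an operator on all of $\A$. This proves the first assertion, and it applies equally on each $Y_n$.

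For the second assertion, we may assume $a=g_1g_2g_3g_4D$ with $g_k=\det(\iota_k)$. The symbol $\partial$ of $D$ is a vector field on $Y$. The operator $u:=g_2D-\iota_2\circ\partial\circ\pi_2$ on $Y^\circ$ is $\O$-linear. Hence $\mu:=\pi_1\circ u\circ\iota_3$ is a matrix of regular functions on $Y$, and
$$
g_1g_2g_3D=g_1g_3\cdot\iota_2\circ\partial\circ\pi_2+\iota_1\circ\mu\circ\pi_3 .
$$
Lift the $\iota_k$, $\partial$, and $\mu$ compatibly to the $Y_n$. The right hand side then defines operators $D_n$ on $\A_n$ with scalar symbol. A $G$-invariant complement to $\mathfrak g$ in $\mathfrak{gl}(V)$ gives, over $Y_n^\circ$, a projection ${\rm pr}$ from such operators onto $\At\PP_n$. Put $a_n:=g_4\cdot{\rm pr}(D_n)$.
\end{proof}

If $\varepsilon$ lies in the ideal of $S$ in $S_n$, then $\exp(\varepsilon a_n)$ is an automorphism of $(Y_n,\xi_n)$ which induces the identity on $\Sigma_n$.

\section{Perturbations}

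\subsection{Removing a Curve}

Let $S=\Spec R$ be of finite type, and let $S\lra\M$ be given by a singular bundle on $X_S$. We call $S$ \emph{small} if there are relative divisors $D_1,D_2$ of an ample line bundle $\O(m)$ on $X_S$, such that $Z:=D_1\cap D_2$ is a flat family of curves disjoint from $\Sigma$. The fibres of $\Sigma$ have dimension at most one, so every $S$ is covered by small open subsets. We put
$$
U_i:=X_S\setminus D_i,\qquad U_{12}:=U_1\cap U_2,\qquad U:=U_1\cup U_2=X_S\setminus Z .
$$
Since the $U_i$ are affine, quasi-coherent sheaves on $U$ have no cohomology above degree one. The next lemma is the only place where \eqref{V} enters the construction.

\begin{Lem}\label{Local}
The modules $H^2_Z(\ad\PP)$ and $T(U_{12})$ are projective over $R$. For every $R$-module $M$, we have
$R\Gamma_Z(\ad\PP\otimes M)=H^2_Z(\ad\PP)\otimes M\,[-2]$.
\end{Lem}

\begin{proof}
Let $\mathcal E$ be a coherent extension of $\ad\PP$ to $X_S$. As $H^2(U,\mathcal E)=H^3(U,\mathcal E)=0$, we have $H^3_Z(\ad\PP)=H^3(X_S,\mathcal E)$. The fibre of this module at a closed point $s$ is dual to $\Hom(\mathcal E_s,K_X)$, which vanishes by \eqref{V}. So $H^3_Z(\ad\PP)=0$.

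The only non-zero local cohomology sheaf of $\ad\PP\otimes M$ along $Z$ is $\mathcal H^2_Z(\ad\PP)\otimes M$. The sheaf $\mathcal H^2_Z(\ad\PP)$ is the union of the $S$-flat coherent sheaves $\mathcal H_k:=\mathcal Ext^2(\O/I_Z^k,\ad\PP)$. The quotient $\mathcal H_{k+1}/\mathcal H_k$ is a sum of copies of $\ad\PP_{|Z}((k+2)m)$.

By Serre vanishing, $H^1(\mathcal H_k)\to H^1(\mathcal H_{k+1})$ is surjective for large $k$. These modules are finitely generated, and their limit is $H^3_Z(\ad\PP)=0$. So they vanish for large $k$. Then $H^0(\mathcal H_k)$ and $H^0(\mathcal H_{k+1}/\mathcal H_k)$ are projective, and their formation commutes with $\otimes M$. This proves the claims on $H_Z^2$. For $T(U_{12})$, filter in the same way by the order of the pole along $D_1+D_2$.
\end{proof}

\subsection{The Obstruction Sheaf}

Let $S\subset S'$ be a nilpotent thickening. A \emph{framing} of a deformation of $(U,\xi)$ over $S'$ is an isomorphism, for $i=1,2$, of the induced deformation of the scheme $U_i$ with the one given by $X_{S'}$. Framings exist and extend over larger thickenings, because $U_i$ is smooth and affine. Framed deformations are controlled by
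$$
\K(M):={\rm fibre}\Bigl(R\Gamma(U,\Theta(M))\lra\bigl(T(U_1)\oplus T(U_2)\bigr)\otimes M\Bigr).
$$
This complex is an extension of $T(U_{12})\otimes M[-1]$ by $R\Gamma(U,\T(M))$. Lemma \ref{Local} therefore gives an exact triangle
\begin{equation}\label{Triangle}
R\Gamma(X_S,\T(M))\lra\K(M)\lra N\otimes M\,[-1].
\end{equation}
Here $N$ is an extension of $T(U_{12})$ by $H^2_Z(\ad\PP)$. It is projective of infinite rank, and it commutes with every base change.

A framed deformation over a square zero extension by $M$ thus has a \emph{framed obstruction} in $N\otimes M$. It vanishes exactly when the deformation is the restriction of a singular bundle on $X_{S'}$.

We now define
$$
\Ob_S:=H^1\bigl(X_S,[\Sy\to T]\bigr),\qquad \Gamma:=T(U_1)\oplus T(U_2)\oplus\Sy(U_{12}),
$$
where $T$ sits in degree zero. For $S$ smooth over $\M$, the modules $\Ob_S$ form a coherent sheaf $\Ob$ on $\M$. An element of $\Gamma$ changes the two framings and the gluing to first order. This gives maps $\Gamma\to H^1\K(R)\to N$.

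Let $Y$ be any open neighbourhood of $\Sigma$ in $X_S$, and put
$$
\N_Y(M):=\cone\bigl(R\Gamma(X_S,\T(M))\to R\Gamma(Y,\Theta(M))\bigr).
$$
The map $\Sy\otimes^LM\to\Theta(M)$ is an isomorphism off $\Sigma$. So the cone of $R\Gamma(Y,\Sy)\otimes^LM\to\N_Y(M)$ does not depend on $Y$. Computing it for $Y=X_S$, we obtain a triangle
\begin{equation}\label{ObTri}
R\Gamma(Y,\Sy)\otimes^LM\lra\N_Y(M)\lra R\Gamma(X_S,[\Sy\to T])\otimes^LM .
\end{equation}
For $Y=U$, the middle term is $[T(U_1)\oplus T(U_2)\to N]\otimes M$, in degrees $0$ and $1$. Hence $\Ob_S$ is the top cohomology of $R\Gamma(X_S,[\Sy\to T])$, and the sequence
\begin{equation}\label{Coker}
\Gamma\lra N\lra\Ob_S\lra0
\end{equation}
is exact. In particular, $\Ob_S\otimes R'\to\Ob_{\Spec R'}$ is surjective for every $R$-algebra $R'$ of finite type.

\subsection{Regluing}

A \emph{perturbation} of a small $S$ consists of
\begin{itemize}
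\item a noetherian ring $\La$, complete with respect to an ideal $J$, with $\La/J=R$, and
\item a compatible system $\xi=(Y_n,\xi_n)$ of deformations over the rings $\La/J^{n+1}$ of some neighbourhood $Y$ of $\Sigma$, together with its singular bundle.
\end{itemize}
It has two invariants.

First, there is an obstruction in $H^1\N_Y(J/J^2)$ to $(Y_1,\xi_1)$ being the restriction of a singular bundle on $X_{\La/J^2}$. By (\ref{ObTri}), it gives a class
$$
o(\xi)\in\Ob_S\otimes J/J^2 .
$$

Second, the singular schemes $\Sigma_n$ form a formal scheme $\widehat\Sigma$ which is proper over $\La$. The \emph{boundary ideal} is
$$
\bb:=\ker\bigl(\La\lra H^0(\widehat\Sigma,\O)\bigr).
$$
We let $\La^{\rm m}$ be the quotient of $\La$ by the ideal of elements killed by a power of $\bb$. The irreducible components of $\Spec\La^{\rm m}$ are those components of $\Spec\La$ which do not lie in $V(\bb)$. These are the \emph{main components}. Neither $o(\xi)$ nor $\bb$ changes if we shrink $Y$.

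\begin{Lem}\label{BaseCh}
The formation of $\bb$ and of $\La^{\rm m}$ commutes with flat adic base change, and with completion with respect to $J+(s)$ for $s\in\La$.
\end{Lem}

\begin{proof}
Both operations are flat, so it suffices to show that $H^0(\widehat\Sigma,\O)$ commutes with them. By \cite{EGA}, 3.4.2 and 3.4.4, the modules $H^i(\widehat\Sigma,\O)$ are finitely generated, and the system $H^0(\Sigma_n,\O)$ is pro-isomorphic to the system $H^0(\widehat\Sigma,\O)/J^{n+1}$. This settles the first case.

In the second case, the $s$-power torsion of $\O_{\widehat\Sigma}$ and of $H^1(\widehat\Sigma,\O)$ is bounded. So $H^0(\O_{\widehat\Sigma}/s^k)$ is pro-isomorphic to $H^0(\widehat\Sigma,\O)/s^k$.
\end{proof}

Suppose that $Y$ is the union of two affine open sets. On their intersection, consider automorphisms $\exp(\varepsilon a)$, where $\varepsilon\in J$ and $a$ is lifted as in Lemma \ref{Lift}. A \emph{regluing} of $\xi$ is obtained by composing the gluing map with a $J$-adically convergent product of such automorphisms.

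A regluing does not change $\widehat\Sigma$, and hence does not change $\bb$. By (\ref{ObTri}), it does not change $o(\xi)$ either. For framed perturbations on $U$, we also allow a change of the framings. Then Lemma \ref{Lift} has the following consequence: \emph{every modification of $\xi_{n}$ by an element of $\Gamma\otimes J^n/J^{n+1}$ is induced by a regluing of the whole system which is trivial modulo $J^n$.}

\begin{Lem}\label{Extend}
Let $\Sigma\subset Y\subset U$, with $Y$ a union of two affine open sets. Every perturbation on $Y$ has a regluing which extends to $U$.
\end{Lem}

\begin{proof}
Suppose that $\xi_{n-1}$ has been extended, and let $M:=J^n/J^{n+1}$. The obstruction to extending $\xi_n$ compatibly lies in
$$
H^2_{U\setminus Y}(U,\Theta(M))=H^2_{U\setminus Y}(U,\Sy\otimes M).
$$
Since $H^2(U,\Sy\otimes M)=0$, this group is a quotient of $H^1(Y,\Sy\otimes M)$. So a regluing which is trivial modulo $J^n$ removes the obstruction. The product of these regluings converges.
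\end{proof}

\section{Construction of the Charts}\label{SecChart}

\subsection{Existence}

Let $S$ be small and smooth over $\M$, and let $E\lra\Ob_S$ be a surjection from a free module of finite rank. For $S'=\Spec R'$ of finite type over $S$, an \emph{$E$-perturbation} of $S'$ is a perturbation $(\La',\xi')$ together with a lift $t'\in E\otimes J'/J'^2$ of $o(\xi')$.

\begin{Thm}\label{Chart}
There is an $E$-perturbation $(\La,\xi,t)$ of $S$, defined on $U$, with the following properties.
\begin{enumerate}
\item[\rm 1.] The map $t\colon E^\vee\lra J/J^2$ is surjective.
\item[\rm 2.] Let $(\La',\xi',t')$ be an $E$-perturbation of some $S'$, defined on $U_{S'}$. Then there is a homomorphism $h\colon\La\lra\La'$ lifting $R\lra R'$, such that $h(t)=t'$ and $h^*\xi$ is isomorphic to a regluing of $\xi'$.
\end{enumerate}
\end{Thm}

We call such a triple a \emph{chart}.

\begin{proof}
\emph{Step 1. A splitting of $N$.} We may assume that $S$ is connected. Then $N$ is free, since over a connected noetherian ring every projective module which is not finitely generated is free \cite{Ba}. Write $N=N_1\oplus N_2$, where $N_1$ has finite rank and surjects onto $\Ob_S$, and $N_2$ is free and maps to zero.

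Adding a lift $E\to N_1$ to a split injection $E\to N_2$ embeds $E$ as a direct summand of $N$, compatibly with the maps to $\Ob_S$. Correct a complement by a map to $E$, so that it maps to zero in $\Ob_S$. We get
$$
N=E\oplus N'.
$$
By (\ref{Coker}), the inclusion of the projective module $N'$ lifts to a map $N'\to\Gamma$. We fix such a lift. It gives natural maps $N'\otimes M\to H^1\K(M)$.

\emph{Step 2. The extension functors.} By a \emph{pair} we mean a nilpotent thickening $\La_*$ of $R$ (or of an $R$-algebra) with a framed deformation over it. For an $R$-module $M$, let $\Ex(\La_*,M)$ be the set of isomorphism classes of square zero extensions of the pair by $M$. Let $D(\La_*,M)$ be the automorphism group of the trivial extension.

Flat schemes, flat sheaves, and tensors glue along a fibre product of rings in which one of the two maps is surjective with nilpotent kernel. So the formalism of \cite{Fl} and \cite{Ha}, Section 2, applies. It gives three facts.
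\begin{itemize}
\item $D$ and $\Ex$ are additive in $M$.
\item A short exact sequence of modules gives a six term exact sequence for $D$ and $\Ex$.
\item A morphism of pairs lifts to an extension of its target if and only if the pullback of that extension is trivial.
\end{itemize}
Moreover, the sequence
\begin{equation}\label{ExSeq}
\Der(\La_*,M)\to H^1\K(M)\to\Ex(\La_*,M)\to\Exal(\La_*,M)\to H^2\K(M)
\end{equation}
is exact. Let $\ol\Ex(\La_*,M)$ be the quotient of $\Ex(\La_*,M)$ by the image of $N'\otimes M$. From (\ref{Triangle}) we get the exact sequence
$$
0\to H^1(X_S,\T(M))\to H^1\K(M)/(N'\otimes M)\to E\otimes M\to H^2(X_S,\T(M))\to H^2\K(M)\to0 .
$$
Together with (\ref{ExSeq}), it shows that $\ol\Ex(\La_*,-)$ is coherent when $\La_*$ is of finite type.

\emph{Step 3. The first order.} The framed obstruction $\Ex(R,M)\to N\otimes M$ is injective. Indeed, if it vanishes, the extension comes from a morphism to $\M$. Since $S\to\M$ is smooth, this morphism lifts to a retraction onto $S$, which trivializes the extension.

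Isomorphisms of bundles extend across $Z$. So $D(R,M)=T_{S/\M}\otimes M$, which is exact in $M$. Hence $\Ex(R,-)$ is left exact. So is its direct summand $\ol\Ex(R,-)$, which we identify with the extensions whose framed obstruction lies in $E\otimes M$.

Thus $\ol\Ex(R,-)=\Hom(J_1,-)$ for a finitely generated module $J_1$. Let $\La_1$ be the universal extension, and $t\in E\otimes J_1$ its framed obstruction. Since $\ol\Ex(R,M)\to E\otimes M$ is injective for all $M$, the map $t\colon E^\vee\to J_1$ is surjective.

Let $\La_*$ be any pair whose first order part is $\La_1$. Applying the universal property of $\La_1$ to the rings $R\oplus M$, we find:
\begin{enumerate}
\item[(a)] The map $\Der(\La_*,M)\oplus(N'\otimes M)\to H^1\K(M)$ is surjective.
\item[(b)] The image of $\delta\in\Der(\La_*,M)$ in $N\otimes M$ is $\delta(t)\in E\otimes M$.
\end{enumerate}

\emph{Step 4. Higher orders.} Let $n\ge1$, and suppose that $\La_n$ has been constructed, with $J^{n+1}=0$ and $\La_n/J^2=\La_1$. By (b), the derivation underlying an element of $D(\La_n,M)$ kills $t$, and hence kills $J$. So $D(\La_n,M)=D(R,M)$, and $\Ex(\La_n,-)$ is left exact. By (b) again, the exact functor $N'\otimes-$ injects into $\Ex(\La_n,-)$.

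Therefore $\ol\Ex(\La_n,-)$ is left exact, and it is represented by a finitely generated module $M_n$. Let the pair $\La_{n+1}$ be an extension of $\La_n$ by $M_n$ which represents the universal class. Put $\La_0:=R$. By construction, the following holds for all $n\ge 0$.
\begin{enumerate}
\item[($*$)] Let $\La_n\to\La'_*$ be a morphism of pairs, and $\La''_*$ an extension of the pair $\La'_*$ by a module $M$ on which $\La_n$ acts through $R$. After modifying the deformation over $\La''_*$ by an element of $N'\otimes M$, the morphism lifts to a morphism of pairs $\La_{n+1}\to\La_*''$.
\end{enumerate}

To continue the induction, we must show $\La_{n+1}/J^{n+1}=\La_n$. The ring $\La^\flat:=\La_{n+1}/J^{n+1}$ is an extension of $\La_n$ by a quotient $M^\flat$ of $M_n$. Apply ($*$) to the successive quotients of $\La^\flat$ by the powers of $J$, regluing at each stage. This gives a ring homomorphism $\La_n\to\La^\flat$.

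The composite $\La_n\to\La^\flat\to\La_n$ induces the identity on $R$ and fixes $t$. It is therefore surjective, and so an automorphism. Hence $\La^\flat$ is split as an extension of rings. By (\ref{ExSeq}) and (a), its class in $\ol\Ex(\La_n,M^\flat)$ vanishes. This class is the surjection $M_n\to M^\flat$, so $M^\flat=0$.

\emph{Step 5. Conclusion.} Put $\La:=\varprojlim\La_n$. It is $J$-adically complete and $J/J^2$ is finitely generated, so it is noetherian. Given $(\La',\xi',t')$, choose a framing. By (\ref{Coker}) for $S'$, we may reglue so that the framed obstruction is exactly $t'$. Step 3 gives a morphism $\La_1\to\La'/J'^2$ which maps $t$ to $t'$. Now apply ($*$) for $n=1,2,\dots$. The $n$-th modification is induced by a regluing which is trivial modulo $J'^{n+1}$, so the process converges.
\end{proof}

\subsection{Uniqueness}

\begin{Prop}\label{Unique}
Let $(\La,\xi,t)$ be a chart.
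\begin{enumerate}
\item[\rm i)] Let $\Spec R_1\to S$ be smooth, and $\La^+$ a formally smooth adic $\La$-algebra which lifts $R_1$. Then $\La^+$ is a chart for $R_1$.
\item[\rm ii)] If a free module $F$ maps to zero in $\Ob_S$, then $\La[[F^\vee]]$ is a chart for $E\oplus F$.
\item[\rm iii)] Let $(\La',\xi',t')$ be another chart for $S$ and $E$, possibly for other divisors $D_1,D_2$. Locally on $S$, there is an isomorphism $\La\cong\La'$ which induces the identity on $R$, maps $t$ to $t'$, and maps $\bb$ to $\bb'$.
\end{enumerate}
\end{Prop}

\begin{proof}
In i) and ii), the homomorphism $h$ of Theorem \ref{Chart} extends to the larger ring, by formal smoothness.

For iii), fix a closed point of $S$. For large $m$, two general sections of $\O(m)$ which vanish on $Z\cup Z'$ have no common zero on the fibre of $\Sigma$ over that point. So, after shrinking $S$, there is a union $Y$ of two affine open sets with $\Sigma\subset Y\subset U\cap U'$.

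By Lemma \ref{Extend}, a regluing of $\xi'_{|Y}$ extends to $U$. It has the same invariants as $\xi'$. We obtain $h\colon\La\to\La'$ with $h(t)=t'$, under which $\widehat\Sigma$ pulls back to $\widehat\Sigma'$. Since $t'$ generates $J'/J'^2$, the map $h$ is surjective. By symmetry, there is also a surjection $\La'\to\La$. A surjective endomorphism of a noetherian ring is bijective, so $h$ is an isomorphism. It maps $\bb$ to $\bb'$.
\end{proof}

\section{Analysis of the Main Components}

In this section, $B$ is a point. Let $(\La,\xi,t)$ be the chart constructed above, $p$ the relative dimension of $S$ over $\M$, and $\widehat\La$ the completion of $\La$ at a closed point $x\in S$.

\subsection{The Dimension Theorem}

\begin{Thm}\label{Dim}
Every irreducible component of $\Spec\widehat\La$ which is not contained in $V(\bb)$ has dimension $d+\rk E+p$.
\end{Thm}

Replacing $S$ by $S\times\mathbb A^1$, we may assume that all components have positive dimension. A component as in the theorem then contains a prime $\pp$ with $\dim\widehat\La/\pp=1$ and $\bb\not\subset\pp$.

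Let $\Omega$ be the module of continuous differentials of $\widehat\La$. We use the Jacobian criterion in characteristic zero (\cite{Ku}, \S14): if $\Omega_\pp$ is free of rank $e$, then $\widehat\La_\pp$ is regular and the component through $\pp$ has dimension $e$. So it suffices to prove that $\Omega_\pp$ is free of rank $d+\rk E+p$.

For a $\widehat\La$-module $M$ of finite length, define $\Theta(M)$ and $\K(M)$ by means of the restriction of $\xi$ to an Artinian quotient $\La_*$ of $\widehat\La$ which acts on $M$. Then $\K(M)$ controls the framed deformations of this restriction over $\La_*\oplus M$.

Choose elements of $N'$ which form a basis of its fibre at $x$. Lift their images in $\Gamma$ over $\La$, using Lemma \ref{Lift}. If $\widetilde N$ is the free $\widehat\La$-module on these elements, we get natural maps $\widetilde N\otimes M[-1]\to\K(M)$. Let $\ol\K(M)$ be the cone.

\begin{Lem}\label{Length}
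For $M$ of finite length, the modules $H^0\ol\K(M)$ and $H^1\ol\K(M)$ have finite length, and
$$
\ell\bigl(\Hom(\Omega,M)\bigr)=p\cdot\ell(M)+\ell\bigl(H^1\ol\K(M)\bigr)-\ell\bigl(H^0\ol\K(M)\bigr).
$$
\end{Lem}

\begin{proof}
Each $(\delta,n)\in\Der(\La,M)\oplus(\widetilde N\otimes M)$ defines a deformation $\theta(\delta,n)$ over $\La_*\oplus M$. Let $M\to M''$ be a surjection whose kernel has length one. Suppose we are given a deformation $\theta$ over $\La_*\oplus M$, and an isomorphism of its restriction to $\La_*\oplus M''$ with some $\theta(\delta'',n'')$.

Lift $n''$ to $\widetilde N\otimes M$, subtract the lift from $\theta$, and apply ($*$) to the homomorphism $\La\to\La_*\oplus M''$ given by $\delta''$. We find that $\delta''$, $n''$, and the isomorphism all lift to $M$.

By induction on the length, this has two consequences. First, $\Der(\La,M)\to H^1\ol\K(M)$ is surjective. Second, let $\mathcal D(M)$ be the module of pairs $(\delta,n)$ together with a trivialization of $\theta(\delta,n)$. Then the left exact functor $\mathcal D$ is exact.

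By (b), we have $\mathcal D(\C)=D(R,\C)$, which has dimension $p$. So $\ell(\mathcal D(M))=p\cdot\ell(M)$. The lemma now follows from the exact sequence
$$
0\lra H^0\ol\K(M)\lra\mathcal D(M)\lra\Der(\La,M)\lra H^1\ol\K(M)\lra0 .
$$
\end{proof}

\subsection{Freeness}\label{Free}

Choose a non-unit $z\in\bb\widehat\La$ which is not in $\pp$. Call a finitely generated $\widehat\La$-module $M$ a \emph{lattice} if it is supported on $V(\pp)$ and has no $z$-torsion. A lattice is free of finite rank over $\C[[z]]$.

Over $\widehat\La/{\rm Ann}(M)$, the perturbation $\xi$ lives on a $z$-adic formal scheme with affine pieces ${\rm Spf}\,B_i$, $i=1,2$. We have $z\in\I B_i$, because $\bb$ vanishes on $\widehat\Sigma$. The sheaf $\A$ gives a perfect $B_i$-module with a tensor $\varphi$. They define a morphism $\Spec B_i\to\mathfrak X$, since the equations of $\mathfrak X$ hold modulo all powers of $z$. By (\ref{Cramer}), this morphism maps the complement of $V(\I)$ to $BG$.

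We may thus form $\Theta(M)$ over $\Spec B_i$, using continuous differentials. It has the following properties.
\begin{itemize}
\item Its cohomology modules are finitely generated, and they glue to coherent sheaves on the formal scheme.
\item The cone of $z^k$ on $\Theta(M)$ is $\Theta(M/z^k)$. Hence $\Theta(M)$ has no negative cohomology, and $\F:=\mathcal H^0\Theta(M)$ has no $z$-torsion.
\item Each higher cohomology sheaf is killed by a power of $\I$. It is therefore a coherent sheaf on a thickening of the proper scheme $\Sigma_x$.
\end{itemize}
By the last point, each $H^i(U,\tau_{\ge1}\Theta(M))$ has finite length. We conclude:
\begin{enumerate}
\item[($**$)] For each $i$, the kernel and the cokernel of $H^i(U,\F/z^k)\to H^i(U,\Theta(M/z^k))$ have length bounded independently of $k$.
\end{enumerate}
In particular, $H^2\ol\K(M/z^k)=H^2(U,\Theta(M/z^k))$ has bounded length, because $H^2(U,\F/z^k)=0$.

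A short exact sequence of lattices remains exact modulo $z^k$. By Lemma \ref{Length} and the long exact sequence for $\ol\K$, the length of $\Hom(\Omega,M/z^k)$ is additive in the lattice $M$, up to a bounded error. Dividing by $k$ and letting $k$ grow, we see that the rank of $\Hom(\Omega,M)$ over $\C[[z]]$ is additive.

Every short exact sequence of $\widehat\La_\pp$-modules of finite length comes from one of lattices. So $\Hom(\Omega_\pp,-)$ is exact on such modules. It follows that the matrix of a minimal presentation of $\Omega_\pp$ vanishes modulo all powers of $\pp$. Thus $\Omega_\pp$ is free.

\subsection{The Rank}

Let $O=\C[[w]]$ be the normalization of $\widehat\La/\pp$. We pull everything back to $O$ and repeat the discussion of Section \ref{Free} with $M=O$, and with $w$ in place of $z$. The rank of $\Omega_\pp$ is the limit of $\ell(\Hom(\Omega,O/w^k))/k$.

By ($**$), we make only a bounded error in Lemma \ref{Length} if we replace $\ol\K(O/w^k)$ by the reduction modulo $w^k$ of the two term complex
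$$
\F(U_1)\oplus\F(U_2)\oplus(\widetilde N\otimes O)\lra\F(U_{12})\oplus T(U_1)\oplus T(U_2).
$$
Its terms have no $w$-torsion. So the Euler characteristic of its reduction modulo $w^k$ is $k$ times that of its reduction $\ol\K_0$ modulo $w$.

Off $\Sigma_x$, the sheaf $\F/w$ is $\At\PP_x$. So it extends across $Z$ to a coherent sheaf $\F_0$ on $X$. The triangle (\ref{Triangle}) was obtained from a computation along $Z$ and on $T$ alone. It therefore holds with $\F_0$ in place of $\Theta$. After dividing by $N'$, it becomes
$$
R\Gamma\bigl(X,{\rm fibre}(\F_0\to T)\bigr)\lra\ol\K_0\lra E\otimes\C\,[-1].
$$
We obtain
$$
\rk\Omega_\pp=p+\rk E-\bigl(\chi(X,\F_0)-\chi(X,T)\bigr).
$$
The next lemma therefore finishes the proof of Theorem \ref{Dim}. There is no compact threefold over the generic point of $O$, so we cannot simply appeal to the constancy of Euler characteristics.

\begin{Lem}
$\chi(X,\F_0)-\chi(X,T)=-d$.
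\end{Lem}

\begin{proof}
The schemes $\Spec B_i$ are now regular, and they carry $G$-bundles outside the closed subsets $V(\I)\subset V(w)$, which have codimension at least three. For a $G$-module $W$, the reflexive extensions of the associated vector bundles glue to a formal coherent sheaf $\F_W$. Extend $\F_W/w$ across $Z$ by the vector bundle associated with $\PP_x$. Let $[W]\in K(X)$ be the class of the resulting sheaf.

Suppose that a map of bounded complexes of formal coherent sheaves is a quasi-isomorphism on each $\Spec B_i\setminus V(\I)$. The cohomology sheaves of its cone are supported on $\Sigma_x$ and killed by a power of $w$. On such a sheaf, the kernel and the cokernel of $w$ have the same class in $G_0(\Sigma_x)$. So the derived restriction of the cone to $w=0$ has class zero in $K(X)$.

We apply this to $\F_W\otimes^L\F_{W'}\to\F_{W\otimes W'}$, and to the symmetric and the alternating part of this map when $W=W'$. We find that $W\mapsto[W]$ is a ring homomorphism $R(G)\to K(X)$ which commutes with the Adams operation $\psi^2$. We also apply it to $\A\to\F_{V^\vee}$, and to the maps from $\ker(\F\to T)$ to $\F_{\mathfrak g}$ and to the fibre of $\F\to T$. This gives
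$$
[V^\vee]=[\A_x],\qquad [\mathfrak g]=[\F_0]-[T].
$$

The homomorphism $W\mapsto\ch[W]$ kills the fourth power of the augmentation ideal. So it factors through the completion of $R(G)_\Q$, which is the completed ring of invariant polynomials on $\mathfrak g$. Since $\psi^2$ acts by $2^i$ in degree $i$, the induced map preserves degrees.

As $G$ is simple, there are no linear invariants, and there is only one quadratic invariant up to a scalar. The cubic term of the character of $\mathfrak g$ vanishes, because $\mathfrak g$ is self-dual. Hence
$$
\ch[\mathfrak g]=\dim(G)+\kappa\cdot\ch_2(\A_x)=\dim(G)-\kappa\cdot c_2(\A_x).
$$
The Riemann--Roch theorem now gives $\chi([\mathfrak g])=-d$.
\end{proof}

\section{The Proof of the Main Theorem}

\subsection{Charts of a Family and of Its Fibres}

Let $B$ be a curve and $0\in B$. After shrinking $B$, choose an \'etale coordinate $s$ which vanishes only at $0$. Let $(\La,\xi,t)$ be a chart for $S\to\M$, and let $S_0\to\M_0$ be the fibre over $0$.

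The Kodaira--Spencer class of $\mathcal X$ gives an element of $\Ob_{S_0}$. Together with the map from $E$, it defines a surjection $E_{|S_0}\oplus\O\to\Ob_{S_0}$. Let $\La'$ be the completion of $\La$ with respect to $J':=J+(s)$, regarded as a $\C$-algebra.

\begin{Lem}\label{Fibre}
The triple $(\La',\xi,(t,s))$ is a chart for $S_0\to\M_0$ and $E_{|S_0}\oplus\O$. Moreover, $\La'^{\rm m}=\La^{\rm m}\otimes_\La\La'$.
\end{Lem}

\begin{proof}
Let $(\La'',\xi'')$ be a perturbation, over $\C$, of an $S_0$-scheme. Making $\La''$ a ring over $B$ amounts to choosing the image $s''\in J''$ of $s$. The deformation $\xi''$ does not refer to this choice, because it is allowed to deform the threefold.

There are then two classes $o(\xi'')$. One is defined with the constant deformation of the fibre $X$, the other with the pullback of $\mathcal X$. These two deformations differ by $s''$ times the Kodaira--Spencer class in $H^1(X,T)\otimes J''/J''^2$. By (\ref{ObTri}), so do the two classes. We fix the sign of the map $\O\to\Ob_{S_0}$ accordingly.

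Thus $(t'',s'')$ lifts the first class if and only if $t''$ lifts the second. So the two properties in Theorem \ref{Chart} pass from $\La$ to $\La'$. The last assertion is Lemma \ref{BaseCh}.
\end{proof}

\subsection{The Cone}

Choose a surjection $E\lra\Ob$ from a vector bundle on $\M$. For $S$ small and smooth over $\M$, with $E_{|S}$ free, choose a chart and put
$$
C_S:=\Spec\bigl(\gr_J\La^{\rm m}\bigr).
$$
The element $t$ embeds $C_S$ as a closed subcone of $E_{|S}$. By Proposition \ref{Unique} and Lemma \ref{BaseCh}, this subcone does not depend on the chart and commutes with smooth base change. We obtain a closed subcone $C\subset E$ over $\M$.

By Theorem \ref{Dim}, and by Lemma \ref{Fibre} if $B$ is a curve, the completions of $\La^{\rm m}$ at its maximal ideals are equidimensional of dimension $d+\rk E+p+\dim B$. An associated graded ring of an equidimensional complete local ring is equidimensional of the same dimension. So $C$ has pure dimension $d+\rk E+\dim B$. We define
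$$
\O^\vir_\M:=\sum_i(-1)^i\bigl[\mathcal Tor_i^{\O_E}(\O_C,\O_\M)\bigr],\qquad [\M]^\vir:=0_E^![C].
$$

If $E'\to E$ is a surjection of vector bundles, the cone in $E'$ is the preimage of $C$, by Proposition \ref{Unique}, ii), and Lemma \ref{BaseCh}. Any two choices of $E$ are dominated by a third. So the classes do not depend on $E$. They are clearly compatible with restriction to open substacks.

\subsection{Comparison on the Locus of Bundles}

Suppose that $\Sigma$ is empty over $S$. Then $\La^{\rm m}=\La$ and $\Ob_S=H^2(X_S,\ad\PP)$. Taking $Y=\varnothing$ in (\ref{ObTri}) shows that $o(\xi)$ is the obstruction to extending $\PP$ over $\La/J^2$, whatever the perturbation $\xi$ is.

Embed $S$ into a smooth affine $B$-scheme $Q$, with ideal $I$. Lift the obstruction to extending $\PP$ over the first infinitesimal neighbourhood of $S$ to an element $v\in E\otimes I/I^2$. Choose a free module $E_0$ which surjects onto $\ker(E\to\Ob_S)$. By \cite{BF}, Sections 4 and 5, the usual obstruction cone in $E$ is the scheme theoretic image of the map
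$$
C_{S/Q}\times_SE_0\lra E
$$
given by $v$ and by $E_0\to E$. For Artin stacks, the cone is obtained from these by smooth descent \cite{AP}.

Let $\La'$ be the completion of $Q\times\mathbb A^{\rk E_0}$ along $S\times\{0\}$. The displayed map is an element $t'\in E\otimes J'/J'^2$. Since $H^2(U,-)=0$, the bundle $\PP_{|U}$ extends over $\La'$. So Theorem \ref{Chart} gives a homomorphism $\La\to\La'$ which maps $t$ to $t'$.

Conversely, since $Q$ is smooth, there is a homomorphism $\O(Q)\to\La$ over $R$. The image of $v$ differs from $t$ by the image of an element of $E_0\otimes J/J^2$. So this homomorphism extends to a map $\La'\to\La$ which sends $t'$ to $t$.

These two maps show that $C_S$ is the scheme theoretic image above. This proves Part 1.

\subsection{Deformation Invariance}

Let $C\subset E$ be the cone of $\M$, and $C'\subset E_{|\M_0}\oplus\O$ the cone of $\M_0$. In a chart, lift $E$ to a free $\La$-module and $t$ to an element $\tau\in E\otimes J$. Let $K$ be the Koszul complex of $(\tau,s)$ on $\La^{\rm m}$. It has two filtrations.
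\begin{itemize}
\item The filtration $F$ is $J$-adic, with $E^\vee$ in weight one and the generator belonging to $s$ in weight zero. Then $\gr_FK$ is the Koszul complex of $(t,s)$ on $\O_C$. Its homology represents the Gysin restriction of $\O^\vir_\M$ to $\M_0$.
\item The filtration $F'$ is $J'$-adic, with all generators in weight one. By Lemma \ref{Fibre}, $\gr_{F'}K$ is the Koszul complex of the zero section on $\O_{C'}$. Its homology represents $\O^\vir_{\M_0}$.
\end{itemize}
By the Artin--Rees lemma, both spectral sequences converge to $H_*(K)$. Their first pages are finitely generated over $\O_{S_0}$, so they have only finitely many non-zero terms.

We claim that these data descend to $\M_0$. By Proposition \ref{Unique}, two charts are locally isomorphic over $B$, by an isomorphism which respects $R$, $t$, and $\bb$. Two lifts of $t$ differ by an element of $E\otimes J^2$. Since the coordinates of a lift generate $J$, the two lifts are related by an automorphism of $E$ which is the identity modulo $J$. So any two choices give locally isomorphic bifiltered complexes, and the isomorphism induces the identity on $\gr_FK$ and on $\gr_{F'}K$.

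Consequently, the following are independent of the choices:
\begin{itemize}
\item the differentials of both spectral sequences,
\item the filtration which each of $F$ and $F'$ induces on the limit page of the other, and
\item the isomorphism $\gr_{F'}\gr_FH_*(K)\cong\gr_F\gr_{F'}H_*(K)$.
\end{itemize}
They also commute with smooth base change. Hence they are defined on $\M_0$, and the two first pages have the same class in $G_0(\M_0)$. This proves Part 2 for $\O^\vir$.

Finally, apply the Riemann--Roch transformation for quotient stacks \cite{EG}. It commutes with Gysin restriction to a fibre, because the normal bundle is trivial. Since $C$ has pure dimension, the term of dimension $d+\dim B$ of the image of $\O^\vir_\M$ is $[\M]^\vir$. The same holds for $\M_0$. This gives Part 2 for the cycle class, and completes the proof of the Main Theorem. \qed

\subsection{The Corollaries}

We need the fact that $\M^{\rm ss}$ has a good moduli space which is projective over $B$. For a point, this is the construction in \cite{S2}. For a curve, Langer (\cite{La}, Theorem 1.1) constructs the projective relative GIT quotient for $\delta$-semistable singular principal bundles. If the polynomial $\delta$ has degree two, these are exactly the semistable honest ones, by \cite{S2}, Theorem 3.1.3 and Proposition 5.2.2. Here one uses that the $\SL(V)$-semistable points of $\End(V)\catqot G$ are those with $\det\ne0$. See also \cite{GLSS}.

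\begin{proof}[Proof of Corollary \ref{CorFano}]
If $\xi$ is semistable, then $\A$ is slope semistable (\cite{S2}, Proposition 5.1.1). A section of $\ad\PP\otimes K_X$ gives a homomorphism $\A\to\A^{\vee\vee}\otimes K_X$. It vanishes, because $K_X$ has negative degree. So \eqref{V} holds.

Direct image to a good moduli space is exact and preserves coherence \cite{Al}. Hence $\O^\vir\otimes\mathcal L$ has a direct image in $K(B)$. By Part 2 of the Main Theorem, the Euler characteristic on each fibre is the rank of this class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCY}]
We have $c_1(X)=0$ and $\chi(\O_X)=0$, so $d=0$. Condition \eqref{V} implies that the automorphism groups are finite. An action with finite stabilizers and a good quotient is proper. So $\M$ is a proper Deligne--Mumford stack, and the degree is constant in families by Part 2.

Let $G=\PGL_n$. The bundle $\PP$ has a characteristic class in $H^2(X^\circ,\Z/n)=H^2(X,\Z/n)$. Its product with the square of $H$ is the degree, which is locally constant in families. Suppose that the degree is prime to $n$.

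Take a general complete intersection curve of two divisors in $|mH|$, with $m$ large and prime to $n$. By the Mehta--Ramanathan theorem, $\A$ is semistable on this curve. So is the direct summand $\ad\PP$ of $\mathcal End(\A)$. On the curve, $\PP$ is therefore the projectivization of a semistable vector bundle of coprime rank and degree. This vector bundle is stable, so $\ad\PP$ has no sections on the curve. Since such curves cover a dense subset of $X$, Condition \eqref{V} follows.
\end{proof}

\end{document}
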